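\documentclass{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb,geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{observation}{Observation}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\theoremstyle{remark}
\newtheorem{example}{Example}

\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\val}{\mathrm{Val}}
\newcommand{\supp}{\mathrm{supp}\,}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\eps}{\varepsilon}

\title{The Value of Finitely Many Signals in Private Persuasion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A sender privately informs $n\geq2$ receivers about one of $m$ states. We show that finitely many signals secure, in the worst case, exactly the fraction $\frac{n}{m(n-1)}$ of her optimal value. Approaching this fraction takes a number of signals that does not depend on the objective, while exceeding it can take a continuum. For two receivers and a binary state the fraction is one, and finite email games are nearly optimal in every problem. With three receivers, an open set of smooth objectives forces optimal beliefs to spread over a Cantor set.
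\end{abstract}

\section{Introduction}

Much of the appeal of Bayesian persuasion comes from the small size of its solutions. A sender facing one receiver never needs more signals than there are states, however complicated her objective is (Kamenica and Gentzkow, 2011). This is what turns a search over all experiments into a finite-dimensional concavification problem.

We ask what remains of this principle when the sender talks privately to several receivers. We use the first-order model of Arieli, Babichenko, and Sandomirskiy (2023), in which her utility is a function of the state and the receivers' posteriors. They solve several classes of problems, each with a few signals. On the other hand, an exact optimum can require arbitrarily many signals (Kravchenko, 2024), and the set of feasible belief distributions has non-atomic extreme points (Cichomski and Os\k{e}kowski, 2025). These findings leave open how much complexity is worth. A few signals might always be almost optimal, or the sender might lose a large part of her value by using them.

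\medskip
Our main result (Theorem~\ref{th_main}) settles this question for every $n\geq 2$, every number of states $m\geq2$, and every prior:
\begin{quote}
\emph{Across all nonnegative objectives, the fraction of the optimal value guaranteed by $k$ signals per receiver is $\frac{n}{m(n-1)}-\Theta\big(\frac1k\big)$.}
\end{quote}
The limit equals one only for two receivers and a binary state. It is $3/4$ for three receivers and two states, and $2/3$ for two receivers and three states. The threshold is abrupt. To exceed it by any fixed margin, the sender may need uncountably many signals. If receivers have finitely many actions, she may need a number of signals proportional to the number of actions (Proposition~\ref{prop_beyond}).

\medskip
The guarantee comes from \emph{chains}: sequences of belief profiles in which consecutive profiles share one receiver's signal. For two receivers and a binary state, a chain is an email game in the sense of Rubinstein (1989). The sender draws an integer $T$ whose parity is the state, and tells $\lfloor T/2\rfloor$ to one receiver and $\lceil T/2\rceil$ to the other. Choosing the distribution of $T$ is enough to approach the value of every such problem, at a rate independent of the objective. A bounded number of signals is also almost optimal for two receivers who act on posterior means, with any finite state space.

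The need for a continuum of signals is not limited to irregular or finely tuned objectives. For three receivers and a binary state, we find an open set of smooth state-independent utilities, including polynomials, for which \emph{every} optimal information structure spreads beliefs non-atomically over a Cantor set (Theorem~\ref{th_cantor}).

\paragraph{Structure of the paper.} Section~\ref{sec_finite} presents the main theorem and proves the guarantee. Section~\ref{sec_beyond} describes what it takes to do better. Section~\ref{sec_app} contains applications, and Section~\ref{sec_concl} concludes. The hard instances and the smooth objectives are constructed in the appendices.

\paragraph{Related literature.} We build on the observation of Arieli, Babichenko, and Sandomirskiy (2023) that beliefs can be correlated freely within a state. Their solution of one-state persuasion implies that boundedly many signals secure the fraction $1/m$: the sender can optimize in her most valuable state and ignore the others. Our theorem shows that this simple policy cannot be improved in the worst case as $n\to\infty$. The proof of Theorem~\ref{th_cantor} uses a dual certificate of the form they introduce.

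Feasible belief distributions, also called coherent, go back to Dawid, DeGroot, and Mortera (1995). For two agents and a binary state, extreme points with infinite support were found by Arieli, Babichenko, Sandomirskiy, and Tamuz (2021) and Zhu (2022). Closest to our chains is the work of Cichomski and Os\k{e}kowski (2024). They show that finitely supported extreme points lie on axial paths, and they reduce the maximization of $\E|x_1-x_2|^\alpha$ to a problem about sequences of weights. Weighted paths also motivate their non-atomic example (Cichomski and Os\k{e}kowski, 2025). Kravchenko (2024) shows that long monotone paths are optimal for some quadratic objectives. These papers do not bound the loss from short paths uniformly over objectives.

Limits on the number of signals have been studied for a single receiver by Dughmi, Kempe, and Qiang (2016) and Aybas and Turkel (2019). There the limit binds only if there are fewer signals than states. Miyashita (2026) bounds the support of optimal structures in environments with finitely many actions. Our question is the counterpart, for persuasion, of the menu-size question of Hart and Nisan (2019).

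The idea behind our upper bound is that every finite piece of a branching tree has a large boundary. The same idea gives the density thresholds for invariant percolation on trees (H\"aggstr\"om, 1997; Benjamini, Lyons, Peres, and Schramm, 1999). The Cantor sets arise from systems of contractions as in Hutchinson (1981).

\section{Persuasion with Finitely Many Signals}\label{sec_finite}

There are $n\geq2$ receivers and a set $\Omega$ of $m\geq2$ states, with a full-support prior $p$. The sender commits to an \emph{information structure}, that is, a joint distribution of private signals in each state. Receiver $i$ forms a posterior $x_i\in\Delta(\Omega)$, and we write $x=(x_1,\ldots,x_n)$. A joint distribution $P$ of $(\omega,x)$ is \emph{feasible} if some information structure induces it.

The sender's utility $v^\omega(x)$ is bounded and Borel. Whenever we compare values multiplicatively, it is also nonnegative. Let $\val[v]$ be the supremum of $\int v\,\dd P$ over feasible $P$. Let $\val_k[v]$ be the supremum over structures with at most $k$ signals per receiver. The fraction that $k$ signals guarantee is
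$$R_k=\inf\left\{\frac{\val_k[v]}{\val[v]}\ :\ v\geq0,\ \val[v]>0\right\}.$$

\begin{theorem}[the value of $k$ signals]\label{th_main}
Let $\rho=\frac{n}{m(n-1)}$. For every prior and every $k>nm$,
$$\rho\left(1-\frac{2m}{k}\right)\ \leq\ R_k\ \leq\ \rho\left(1-\frac1{nk}\right).$$
The upper bound remains valid if the infimum is taken over polynomial utilities only.
\end{theorem}

The upper bound is proved in Appendix~\ref{app_hard}. The next example gives the intuition for the constant.

\begin{example}[where $3/4$ comes from]
Take three receivers and two equally likely states. Suppose that the sender profits only from certain profiles of beliefs, all close to the prior. Each such belief must be induced about equally often in both states. Suppose also that each belief belongs to one profitable profile per state, and that the profitable profiles form no cycles. Then $E$ of these profiles involve more than $2E$ beliefs, so more than $4E$ belief--state pairs must be served. The profitable profiles serve $3E$ of them, and the remaining quarter is wasted. A non-atomic distribution can avoid the waste, because it can treat all profiles of an infinite tree alike.
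\end{example}

We now prove the lower bound. We use the following form of the characterization of feasibility in Arieli, Babichenko, and Sandomirskiy (2023, Theorem~1).

\begin{observation}[feasibility]\label{obs}
A distribution $P$ of $(\omega,x)$ with $\omega\sim p$ is feasible if and only if, for every receiver $i$ and state $\omega$,
\begin{equation}\label{eq_feas}
P(\omega,\,x_i\in\dd y)=y(\omega)\,\lambda_i(\dd y),
\end{equation}
where $\lambda_i$ is the distribution of $x_i$. In this case, sending the signal $x_i$ to receiver $i$ induces $P$.
\end{observation}

Indeed, \eqref{eq_feas} says that the posterior given $x_i$ is $x_i$. The observation lets us build information structures from incomplete pieces.

\begin{definition}
A \emph{fragment} consists of a finite measure $Q$ on $\Omega\times\Delta(\Omega)^n$ and finite measures $\tau_1,\ldots,\tau_n$ on $\Delta(\Omega)$ such that
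$$Q(\omega,\,x_i\in\dd y)\leq y(\omega)\,\tau_i(\dd y)\qquad\text{for all $i$ and $\omega$}.$$
Its \emph{payoff} is $\int v\,\dd Q$. Its \emph{load} on receiver $i$ is the vector $\int y\,\tau_i(\dd y)\in\R^\Omega$.
\end{definition}

Fragments form a convex cone, and payoffs and loads are linear on it.

\begin{lemma}[completion]\label{lm_complete}
If every load of a fragment is at most $p$ coordinatewise, then there is a feasible $P\geq Q$ under which the distribution of each $x_i$ is $\tau_i$ plus at most one atom.
\end{lemma}

\begin{proof}
Let $q_i=p-\int y\,\tau_i(\dd y)$. If $q_i\neq0$, add to $\tau_i$ an atom of mass $\|q_i\|_1$ at $q_i/\|q_i\|_1$. The result is a probability measure $\lambda_i$ with mean $p$. For each $\omega$, the $n$ measures $y(\omega)\lambda_i(\dd y)-Q(\omega,x_i\in\dd y)$ are nonnegative and have the same total mass. Add any coupling of them to $Q$ in state $\omega$. The sum satisfies~\eqref{eq_feas}.
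\end{proof}

Next we extract small fragments from an arbitrary feasible $P$. Fix a length $L$ and receivers $i_1,\ldots,i_{L-1}$ with $i_t\neq i_{t+1}$. Fix also a cyclic order on $\Omega$. A \emph{random chain} is a sequence of states $\omega_t$, profiles $x^t$, and weights $w_t$, for $t=1,\ldots,L$. It starts with $(\omega_1,x^1)\sim P$ and $w_1=1$. Given step $t$, put $i=i_t$ and $y=x_i^t$, and proceed as follows:
\begin{itemize}
\item let $\omega_{t+1}$ be the cyclic successor of $\omega_t$ within $\supp y$;
\item set $w_{t+1}=w_t\,y(\omega_{t+1})/y(\omega_t)$;
\item draw $x^{t+1}$ from $P$ conditional on $\omega=\omega_{t+1}$ and $x_i=y$.
\end{itemize}
Thus $x_i^{t+1}=x_i^t$. The state changes unless $y$ is a point mass.

\begin{lemma}[stationarity]\label{lm_stat}
The chain is almost surely well defined. For every $t$ and every Borel $f\geq0$,
$$\E\big[w_t\,f(\omega_t,x^t)\big]=\int f\,\dd P.$$
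\end{lemma}

\begin{proof}
The identity holds for $t=1$. Suppose it holds for $t$ and $w_t>0$ almost surely. Then $(\omega_t,x^t)$ almost surely avoids any given $P$-null set. In particular, $x_j^t(\omega_t)>0$ for all $j$, so the next step is defined and $w_{t+1}>0$.

Let $i=i_t$, let $\bar f(\omega,y)=\E_P[f\mid\omega,x_i=y]$, and write $\omega'$ for the successor of $\omega$ in $\supp y$. By the induction hypothesis and~\eqref{eq_feas},
$$\E\big[w_{t+1}f(\omega_{t+1},x^{t+1})\big]=\int\sum_{\omega\in\supp y}y(\omega)\,\frac{y(\omega')}{y(\omega)}\,\bar f(\omega',y)\,\lambda_i(\dd y).$$
Since $\omega\mapsto\omega'$ permutes $\supp y$, the right-hand side equals $\int f\,\dd P$.
\end{proof}

The lower bound of Theorem~\ref{th_main} is the case $r=m$ of the next lemma.

\begin{lemma}[the chain guarantee]\label{lm_guarantee}
Let $r\geq2$, and let $P$ be a feasible distribution under which every posterior is almost surely supported on at most $r$ states. For every $v\geq0$ and $k>nm$,
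$$\val_k[v]\geq\frac{n}{r(n-1)}\left(1-\frac{2m}k\right)\int v\,\dd P.$$
\end{lemma}

\begin{proof}
Let $L=\lfloor(k-1)/(nm)\rfloor\geq1$. Let $i_1,i_2,\ldots$ run cyclically through the receivers, starting from a uniformly random one. To each realized chain we assign
$$Q=\sum_{t}w_t\,\delta_{(\omega_t,x^t)},\qquad \tau_i=\sum_t\frac{w_t}{x_i^t(\omega_t)}\,\delta_{x_i^t},$$
except that we omit the term $t+1$ from $\tau_i$ whenever $i_t=i$ and $\omega_{t+1}\neq\omega_t$.

This is a fragment. The term $t$ of $\tau_i$ covers the mass $w_t$ in state $\omega_t$. If the term $t+1$ is omitted, then the term $t$ is present, because consecutive receivers in the sequence differ. By the choice of weights, it also covers the mass $w_{t+1}$ in the different state $\omega_{t+1}$.

By Lemma~\ref{lm_stat}, the expected payoff is $L\int v\,\dd P$. To bound the loads, first fix the sequence of receivers. Before any omission, each term of $\tau_i$ has expected load
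$$\int\frac{x_i}{x_i(\omega)}\,\dd P=\int|\supp y|\,y\,\lambda_i(\dd y)\leq rp.$$
If $i_t=i$, the term $t+1$ is kept only when $x_i^t$ is a point mass. The terms $t$ and $t+1$ then have \emph{combined} expected load
$$\int\max\{|\supp y|,2\}\,y\,\lambda_i(\dd y)\leq rp.$$
Receiver $i$ appears $(L-1)/n$ times on average in the sequence. Hence the expected load on each receiver is at most $Cp$, where
$$C=r\left(L-\frac{L-1}{n}\right)=r\,\frac{(n-1)L+1}{n}.$$

The mean of an integrable finite-dimensional random vector lies in the convex hull of any set that contains the vector almost surely. Apply this fact to the payoff and the loads, and divide by $C$. We obtain a nonnegative combination of finitely many chains with loads at most $p$ and payoff $(L/C)\int v\,\dd P$.

Now maximize the payoff over the coefficients of these chains, subject to the $nm$ load constraints. The feasible set is a polytope, and an optimal vertex has at most $nm$ positive coefficients. In the resulting fragment, each $\tau_i$ has at most $nmL$ atoms. Lemma~\ref{lm_complete} completes it with at most $nmL+1\leq k$ signals per receiver. Since $v\geq0$,
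$$\val_k[v]\geq\frac LC\int v\,\dd P=\frac{n}{r(n-1)}\left(1-\frac1{(n-1)L+1}\right)\int v\,\dd P.$$
Finally, $(n-1)L+1\geq n(L+1)/2\geq k/(2m)$.
\end{proof}

\section{Beyond Finitely Many Signals}\label{sec_beyond}

In Theorem~\ref{th_main}, the worst objective may depend on $k$. In fact, a single objective defeats all finite and countable structures at once. The gap also appears in ordinary problems with finitely many actions. In such problems, each receiver maximizes the expectation of a payoff that depends on his own action and the state, and breaks ties in a fixed order. The sender's utility depends on the state and the actions.

\begin{proposition}[the cost of exceeding $\rho$]\label{prop_beyond}
Fix $n,m\geq2$, a prior, and $\eps>0$.
\begin{enumerate}
\item[(a)] There is an upper semicontinuous utility with values in $\{0,1\}$ and $\val[v]>0$ for which every structure with countably many signals yields at most $(\rho+\eps)\val[v]$.
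\item[(b)] There is $\delta>0$ such that, for all large $K$, some problem with $K+m$ actions per receiver has $\val[v]>0$ and $\val_k[v]\leq(\rho+\eps)\val[v]$ for all $k\leq\delta K$.
\end{enumerate}
\end{proposition}

The proof is in Appendix~\ref{app_hard}. These utilities are large on an intricate set of profiles. Our second theorem shows that a continuum of signals is also needed for exact optimality in smooth problems, and that small perturbations do not remove this need. For $\Omega=\{0,1\}$, we identify a belief with the probability of state~$1$.

\begin{theorem}[optimal beliefs on a Cantor set]\label{th_cantor}
Let $n=3$ and $\Omega=\{0,1\}$, and fix a prior. There is a nonempty open set of state-independent utilities in $C^2([0,1]^3)$ with the following property. An optimal information structure exists, and under every optimal structure the distribution of $x_1$ conditional on $\omega=0$ is non-atomic, with support homeomorphic to the Cantor set.
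\end{theorem}

Polynomials are dense in $C^2([0,1]^3)$, so this open set contains polynomials. The theorem is proved in Appendix~\ref{app_cantor}. The idea is as follows. In state~$1$, each interior belief of receiver~$1$ is matched with a belief of receiver~$2$ and a belief of receiver~$3$. Both must also occur in state~$0$, where they are matched with two new beliefs of receiver~$1$. Optimality thus forces the distribution of $x_1$ to consist of two contracted copies of itself.

\paragraph{Comparison to concavification.} Concavification optimizes over a fixed number of posteriors. By Theorem~\ref{th_main}, every formula that optimizes over a fixed number of belief profiles misses at least the fraction $1-\rho$ of the value for some polynomial objective. Chains achieve this bound in the limit.

\paragraph{Comparison to the revelation principle.} With finitely many actions, one signal per action is enough for the optimum. When $\rho<1$, Proposition~\ref{prop_beyond}(b) shows that this count is right up to a constant factor even for a sender who would settle for $\rho+\eps$. If she settles for $\rho-\eps$, the number of actions is irrelevant.

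\paragraph{Comparison to extreme points.} An extreme point need not be the unique solution of any problem with a continuous objective. Kravchenko (2024) asks whether a non-atomic coherent distribution of two agents can be exposed in this sense. For three agents the answer is yes, as we note at the end of Appendix~\ref{app_cantor}.

\section{Applications}\label{sec_app}

\subsection{Two receivers and a binary state}

An \emph{email game} is given by a random integer $T$. The state is $T\bmod2$, receiver~$1$ observes $\lfloor T/2\rfloor$, and receiver~$2$ observes $\lceil T/2\rceil$.

\begin{corollary}[email games are nearly optimal]\label{cor_email}
Let $n=m=2$, $v\geq0$, and $L\geq3$. For every feasible $P$, some email game in which $T$ takes at most $2L$ values yields at least $(1-2/L)\int v\,\dd P$. Consequently, for every bounded Borel $v$,
$$\val[v]=\sup_w\sum_{j\in\mathbb Z}\Big(w_{2j}\,v^0(a_j,b_j)+w_{2j+1}\,v^1(a_j,b_{j+1})\Big),$$
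where $a_j=\frac{w_{2j+1}}{w_{2j}+w_{2j+1}}$ and $b_j=\frac{w_{2j-1}}{w_{2j-1}+w_{2j}}$. The supremum is over finitely supported probability distributions $w$ on $\mathbb Z$ with mass $p(1)$ on odd integers. Terms of zero weight are dropped.
\end{corollary}

\begin{proof}
Take a random chain of length $L$ with alternating receivers. Treat its steps as outcomes with masses $w_t$. Each receiver learns the outcome, except that receiver $i_t$ confuses $t$ and $t+1$ if $\omega_t\neq\omega_{t+1}$. At both outcomes, his posterior is $x^t_{i_t}$. If the states differ, this follows from the choice of weights. Otherwise, it holds because $x^t_{i_t}$ is a point mass. Hence each outcome $t=2,\ldots,L-1$ induces the profile $x^t$.

By Lemma~\ref{lm_stat}, the expected vector of state masses is $Lp$, and the expected payoff of these interior outcomes is $(L-2)\int v\,\dd P$. Argue as in Lemma~\ref{lm_guarantee}, now with two equality constraints. We obtain a disjoint union of at most two rescaled chains, with state masses $p$ and payoff at least $(1-2/L)\int v\,\dd P$.

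Cut these chains wherever the state does not change. Along each piece, both the state and the confused receiver alternate. Place the first outcome of a piece at an integer of the right parity, and continue in the direction in which the first confused receiver pools that integer. Leave gaps between pieces. This is the required email game.

The formula follows by letting $L\to\infty$, after adding a constant to $v$ if necessary.
\end{proof}

\begin{example}[known solutions]
If $T$ takes two consecutive values, one receiver learns the state and the other learns nothing. Three consecutive values with probabilities $\frac14,\frac12,\frac14$ give the solution of the group-morale problem in Arieli, Babichenko, and Sandomirskiy (2023). Corollary~\ref{cor_email} says that longer sequences of the same kind handle all other objectives.
\end{example}

\subsection{Posterior means}

If receivers respond to a few moments of their beliefs, the number of moments takes the place of the number of states in the constant $\rho$.

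\begin{corollary}[moment persuasion]
Suppose $v\geq0$ depends on each $x_i$ only through $\sum_\omega x_i(\omega)g_i(\omega)$, where $g_i\colon\Omega\to\R^d$ and $d\geq1$. Then, for $k>nm$,
$$\val_k[v]\geq\frac{n}{(d+1)(n-1)}\left(1-\frac{2m}{k}\right)\val[v].$$
\end{corollary}

\begin{proof}
We use the standard splitting of a belief into extreme points of a moment set (Winkler, 1988). The beliefs with the same $g_i$-moments as $y$ form a polytope. Each vertex is supported on states with affinely independent values of $g_i$, hence on at most $d+1$ states, and is determined by its support. Write $y=\sum_j\beta_jy^j$ as a convex combination of the vertices. Choosing the weights of least Euclidean norm makes this decomposition Borel in $y$.

Given a feasible $P$, replace $x_i=y$ in state $\omega$ by $y^j$ with probability $\beta_jy^j(\omega)/y(\omega)$. This preserves~\eqref{eq_feas} and the sender's utility. Now apply Lemma~\ref{lm_guarantee} with $r=d+1$.
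\end{proof}

For two receivers who act on posterior means, $k$ signals therefore lose at most the fraction $2m/k$. The leading constant cannot be improved in general: when $m=d+1$, the moments can encode the whole belief, and Theorem~\ref{th_main} applies.

\subsection{Feasible belief distributions}

The theorem also has a form that does not mention a sender.

\begin{corollary}[domination by simple distributions]
For every feasible $P$ and $k>nm$, some mixture $P'$ of distributions induced by $k$-signal structures satisfies $P'\geq\rho(1-2m/k)P$.
\end{corollary}

\begin{proof}
The distributions induced by $k$-signal structures form a weakly compact set, since they depend continuously on the signal probabilities. Their mixtures form a compact convex set. Hence the signed measures dominated by some mixture form a closed convex set. If $\rho(1-2m/k)P$ were outside it, a continuous function $v$ would separate it strictly from the set. This $v$ would be nonnegative, since the set is closed under subtracting positive measures. That contradicts Lemma~\ref{lm_guarantee}.
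\end{proof}

For $n=m=2$, every feasible distribution, including a non-atomic extreme one, is thus within total variation distance $4/k$ of such a mixture. In general, Proposition~\ref{prop_beyond}(a) shows that no factor above $\rho$ is possible, even with countably many signals.

\section{Conclusion}\label{sec_concl}

Several questions remain open.

\paragraph{State-independent objectives.} For $n\geq3$, state dependence can be simulated by one receiver. Given a utility $u\geq0$ for $n-1$ receivers, set $v(x)=\sum_\omega\mathbf 1[x_n=\delta_\omega]\,u^\omega(x_1,\ldots,x_{n-1})$. This preserves $\val$ and, for $k\geq m$, also $\val_k$. So the limiting fraction for state-independent utilities lies between $\frac{n}{m(n-1)}$ and $\frac{n-1}{m(n-2)}$. We do not know its exact value.

\paragraph{Structured objectives.} Symmetric supermodular problems are solved by $m$ public signals (Arieli, Babichenko, and Sandomirskiy, 2023). It would be useful to know the limiting fraction for asymmetric supermodular objectives and for submodular ones.

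\paragraph{Very few signals.} Theorem~\ref{th_main} gives the order of convergence of $R_k$, but not the coefficient of $1/k$. It also leaves open the range $k\leq nm$, which matters for large audiences.

\section*{References}
\begin{list}{}{\leftmargin=1.5em\itemindent=-1.5em\itemsep=0pt}
\item I.~Arieli, Y.~Babichenko, and F.~Sandomirskiy. Feasible conditional belief distributions. arXiv preprint, 2023.
\item I.~Arieli, Y.~Babichenko, F.~Sandomirskiy, and O.~Tamuz. Feasible joint posterior beliefs. \emph{Journal of Political Economy}, 129(9):2546--2594, 2021.
\item Y.~C. Aybas and E.~Turkel. Persuasion with coarse communication. arXiv:1910.13547, 2019.
\item I.~Benjamini, R.~Lyons, Y.~Peres, and O.~Schramm. Group-invariant percolation on graphs. \emph{Geometric and Functional Analysis}, 9:29--66, 1999.
\item S.~Cichomski and A.~Os\k{e}kowski. Coherent distributions on the square: extreme points and asymptotics. \emph{Journal of Applied Probability}, published online, 2024. arXiv:2305.09547.
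\item S.~Cichomski and A.~Os\k{e}kowski. On the existence of extreme coherent distributions with no atoms. \emph{Journal of Theoretical Probability}, 38(1), 2025.
\item A.~P. Dawid, M.~H. DeGroot, and J.~Mortera. Coherent combination of experts' opinions. \emph{Test}, 4(2):263--313, 1995.
\item S.~Dughmi, D.~Kempe, and R.~Qiang. Persuasion with limited communication. arXiv:1606.07843, 2016.
\item O.~H\"aggstr\"om. Infinite clusters in dependent automorphism invariant percolation on trees. \emph{Annals of Probability}, 25(3):1423--1436, 1997.
\item S.~Hart and N.~Nisan. Selling multiple correlated goods: revenue maximization and menu-size complexity. \emph{Journal of Economic Theory}, 183:991--1029, 2019.
\item J.~E. Hutchinson. Fractals and self similarity. \emph{Indiana University Mathematics Journal}, 30(5):713--747, 1981.
\item E.~Kamenica and M.~Gentzkow. Bayesian persuasion. \emph{American Economic Review}, 101(6):2590--2615, 2011.
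\item E.~Kravchenko. Coherent distributions: Hilbert space approach and duality. arXiv:2405.04375, 2024.
\item M.~Miyashita. On the sparsity of optimal information structures. arXiv:2608.00729, 2026.
\item A.~Rubinstein. The electronic mail game: strategic behavior under ``almost common knowledge.'' \emph{American Economic Review}, 79(3):385--391, 1989.
\item G.~Winkler. Extreme points of moment sets. \emph{Mathematics of Operations Research}, 13(4):581--587, 1988.
\item T.~Zhu. \emph{Some Problems on the Convex Geometry of Probability Measures}. PhD thesis, UC Berkeley, 2022.
\end{list}

\appendix

\section{Proofs of the Upper Bound in Theorem~\ref{th_main} and of Proposition~\ref{prop_beyond}}\label{app_hard}

All three bounds use one construction. Fix $\eps\in(0,1/2)$ and put
$$p_*=\min_\omega p(\omega),\qquad D=\{y\in\Delta(\Omega):\ |m\,y(\omega)-1|\leq\eps\text{ for all }\omega\}.$$
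Take a compact metric space $A$ of \emph{labels}, a probability measure $\gamma$ on $A$, and a $\gamma$-preserving homeomorphism $\sigma_i^\omega$ of $A$ for each $i$ and $\omega$. Choose a continuous injection $a\mapsto y_a$ from $A$ to $D$. Choose also a Borel \emph{labeling} $\ell$, defined on a Borel subset of $D$, with $\ell(y_a)=a$.

A \emph{vertex} is a pair $(i,a)$ of a receiver and a label. The \emph{edges} form a closed set $\mathcal E\subset\Omega\times A$ of measure at least $(1-\eps)m$, where each copy of $A$ carries $\gamma$. The edge $(\omega,t)$ contains the $n$ vertices $(i,\sigma_i^\omega t)$. For a finite set $U$ of vertices, let $e(U)$ be the number of edges contained in $U$.

We say that $(\omega,x)$ \emph{realizes} the edge $(\omega,t)$ if $\ell(x_i)=\sigma_i^\omega t$ for all $i$. A utility with values in $[0,1]$ is \emph{adapted} if it vanishes whenever no edge is realized, and
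\begin{equation}\label{eq_adapted}
v^\omega\big(y_{\sigma_1^\omega t},\ldots,y_{\sigma_n^\omega t}\big)=1\qquad\text{for all }(\omega,t)\in\mathcal E.
\end{equation}

\begin{lemma}\label{lm_sparse}
Let $v$ be adapted. Then $\val[v]>0$. If $e(U)\leq c|U|$ whenever $|U|\leq nk$, then
$$\val_k[v]\leq\frac{(1+\eps)^2}{(1-\eps)^3}\cdot\frac{cn}{m}\cdot\val[v].$$
If $e(U)\leq c|U|$ for all finite $U$, the same bound holds for structures with countably many signals.
\end{lemma}

\begin{proof}
Push the measure on $\mathcal E$ forward to the state--profile pairs in~\eqref{eq_adapted}, and let $Q$ be $\frac{1-\eps}{1+\eps}p_*$ times the result. Let each $\tau_i$ be $\frac{mp_*}{1+\eps}$ times the image of $\gamma$ under $a\mapsto y_a$. Since $y_a\in D$ and $\sigma_i^\omega$ preserves $\gamma$, this is a fragment with loads at most $p$. By Lemma~\ref{lm_complete},
\begin{equation}\label{eq_vallow}
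\val[v]\geq\frac{(1-\eps)^2}{1+\eps}\,mp_*.
\end{equation}

Now let $P$ be induced by countably many signals. For a vertex $u=(i,a)$, put $\pi(u)=P(\ell(x_i)=a)$. Applying~\eqref{eq_feas} in a least likely state gives $P(x_i\in D)\leq mp_*/(1-\eps)$. Hence $\sum_u\pi(u)\leq nmp_*/(1-\eps)$.

Also by~\eqref{eq_feas}, an edge is realized with probability at most $\frac{1+\eps}m\pi(u)$ for each of its vertices $u$. The sets $U_\theta=\{u:\pi(u)>\theta\}$ are finite for $\theta>0$, and have at most $nk$ elements if there are $k$ signals per receiver. Since $P$ is concentrated on a countable set, we may sum over edges:
$$\int v\,\dd P\leq\frac{1+\eps}m\sum_{E\in\mathcal E}\min_{u\in E}\pi(u)=\frac{1+\eps}m\int_0^\infty e(U_\theta)\,\dd\theta\leq\frac{1+\eps}m\,c\sum_u\pi(u)\leq\frac{1+\eps}{1-\eps}\,cnp_*.$$
Compare this with~\eqref{eq_vallow}.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop_beyond}(a)]
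The free group on $nm$ generators is residually finite, so it embeds in a countable product $A$ of finite groups. Let $\gamma$ be the Haar measure on $A$, let the maps $\sigma_i^\omega$ be the left multiplications by the generators, and let $\mathcal E=\Omega\times A$. The space $A$ embeds in the Cantor set, and hence in $D$. This gives the map $a\mapsto y_a$, and we let $\ell$ be its inverse. Let $v$ be the indicator of the compact set of pairs in~\eqref{eq_adapted}. It is adapted and upper semicontinuous.

We claim that the incidence graph of vertices and edges has no cycles. A cycle would consist of distinct edges $(\omega_j,t_j)$, indexed cyclically, with edges $j$ and $j+1$ sharing a vertex of some receiver $i_j$, and with these vertices distinct. A vertex lies in one edge per state, so $\omega_j\neq\omega_{j+1}$. An edge has one vertex per receiver, so $i_j\neq i_{j+1}$. Composing the identities
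$$t_{j+1}=\big(\sigma_{i_j}^{\omega_{j+1}}\big)^{-1}\sigma_{i_j}^{\omega_j}\,t_j$$
gives a nonempty reduced word that fixes $t_1$. This is impossible, since left multiplication is free.

For a finite nonempty $U$, the incidence graph on $U$ and the edges inside it is therefore a forest. Thus $n\,e(U)<|U|+e(U)$. Apply Lemma~\ref{lm_sparse} with $c=1/(n-1)$ and with $\eps$ small enough.
\end{proof}

For the other two bounds, let $A=\{1,\ldots,K\}$ with the uniform measure. Choose the $\sigma_i^\omega$ as independent uniformly random permutations. Fix $\beta\in[0,1/2]$, and call a set of $j\geq1$ pairs $(\omega,t)$ \emph{dense} if they contain at most $(n-1-\beta)j$ vertices in total.

Fix a set of $j\leq K/2$ pairs and reveal its $nj$ labels one by one. Each repeats an earlier vertex with conditional probability at most $j/(K-j)\leq2j/K$. A dense set has at least $(1+\beta)j$ repetitions. So the expected number of dense sets of size $j$ is at most
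\begin{equation}\label{eq_count}
\binom{mK}{j}\,2^{nj}\left(\frac{2j}K\right)^{(1+\beta)j}\leq\left(2^{n+1}\mathrm{e}\,m\left(\frac{2j}{K}\right)^\beta\right)^j.
\end{equation}
Moreover, if $\mathcal E$ has no dense subset of size at most $J$, then
\begin{equation}\label{eq_local}
(n-1-\beta)\,e(U)<|U|\qquad\text{whenever }1\leq|U|\leq(n-1-\beta)J.
\end{equation}
Indeed, such a set $U$ cannot contain $J$ edges, and the edges it does contain do not form a dense set.

\begin{proof}[Proof of the upper bound in Theorem~\ref{th_main}]
Take $\beta=0$ and $J=nk$. By~\eqref{eq_count}, the expected number of dense sets of size at most $J$ is bounded independently of $K$. Choose permutations for which this number is at most its mean, and delete one pair from each such set. For large $K$, the remaining pairs form an admissible $\mathcal E$. By~\eqref{eq_local} and integrality, for $1\leq|U|\leq nk$,
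$$e(U)\leq\frac{|U|-1}{n-1}\leq\frac{1}{n-1}\left(1-\frac1{nk}\right)|U|.$$
Place the points $y_a$ in the relative interior of $D$, and let $\ell$ be constant on disjoint small balls around them. Then there is a continuous adapted utility. Apply Lemma~\ref{lm_sparse} and let $\eps\to0$. Uniform approximation by nonnegative polynomials changes $\val$ and $\val_k$ arbitrarily little, which proves the last claim of the theorem.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop_beyond}(b)]
Take $\beta=\eps$. For a small constant $\xi>0$, the bound~\eqref{eq_count} is at most $4^{-j}$ for all $j\leq J=\lfloor\xi K\rfloor$. Hence some permutations have no dense set of size at most $J$. Keep all edges. By~\eqref{eq_local}, the hypothesis of Lemma~\ref{lm_sparse} holds with $c=1/(n-1-\eps)$ for all $k\leq J/(2n)$.

It remains to obtain the labeling from receivers' choices. Choose distinct beliefs $y_a$ with $|m\,y_a(\omega)-1|\leq\eps/(3m)$. Each receiver has $K$ \emph{forecasts} and $m$ \emph{bets}. In state $\omega$, the forecast $a$ and the bet on $\omega'$ pay, respectively,
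$$2y_a(\omega)-\|y_a\|_2^2\qquad\text{and}\qquad\frac{12m}{\eps}\left(m\cdot\mathbf 1[\omega=\omega']-1-\frac{\eps}{2m}\right).$$
At a belief $y$, the forecast $a$ yields $\|y\|_2^2-\|y-y_a\|_2^2\in[-1,1]$. At $y=y_a$ every bet yields at most $-2$, so $a$ is the unique best action. A forecast can be optimal only if $m\,y(\omega)-1\leq\eps/m$ for all $\omega$, which implies $y\in D$.

Let $\ell(y)$ be the chosen forecast, if a forecast is chosen. Give the sender utility $1$ when an edge is realized and $0$ otherwise. This utility is adapted, and Lemma~\ref{lm_sparse} with $\eps$ small enough finishes the proof.
\end{proof}

\section{Proof of Theorem~\ref{th_cantor}}\label{app_cantor}

We construct a smooth utility $v_0$. For every nearby $v$, a fixed-point argument then produces a dual certificate together with a distribution that attains it.

\paragraph{Coordinates.} Let $z_i=(1-x_i)/x_i$ be the odds of state~$0$. Condition~\eqref{eq_feas} says that $x_i=0$ occurs only in state~$0$, that $x_i=1$ occurs only in state~$1$, and that
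\begin{equation}\label{eq_odds}
P(0,\dd x_i)=z_i\,P(1,\dd x_i)\qquad\text{on }(0,1).
\end{equation}
Throughout, $j\in\{2,3\}$, and $j'$ is the other element of $\{2,3\}$. Fix $\kappa>e^5p(0)/p(1)$, and parametrize interior beliefs by $s,t_2,t_3\in\R$:
$$z_1=\kappa e^s,\qquad z_j=\tfrac\kappa2e^{t_j}.$$
Put
$$f_2(t)=\tfrac t3+2,\qquad f_3(t)=\tfrac t3-2,\qquad d_j=t_j-s,\qquad b_j=s-f_j(t_j).$$
Choose $\theta>0$ so that every belief with $|s|\leq5$ or $|t_j|\leq6$ lies in $(2\theta,1-2\theta)$. We use four disjoint compact regions:
$$Z_0=[1-\theta,1]^3,\qquad Z_1=\{|s|\leq5,\ |d_2|\leq1,\ |d_3|\leq1\},\qquad Z_j=\{|t_j|\leq6,\ |b_j|\leq1,\ x_{j'}\leq\theta\}.$$
The \emph{designated state} is $1$ on $Z_0\cup Z_1$ and $0$ on $Z_2\cup Z_3$.

\paragraph{The utility.} Let $\alpha$ be a smooth function equal to $2$ on $[0,\theta]$ and to $-1$ on $[2\theta,1]$. Define
$$u^\omega(x)=\sum_{j}(\omega-x_j)\,\alpha(x_j).$$
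Its expectation is zero under every feasible distribution. On each region, $u^\omega$ is smaller by at least $1$ in the designated state than in the other state. Let $\psi\geq0$ be smooth and vanish exactly on $[-4,4]$. Set
$$v_0=\begin{cases}u^1-\sum_i(1-x_i)&\text{on }Z_0,\\ u^1-z_1\big(d_2^2+d_3^2+\psi(s)\big)&\text{on }Z_1,\\ u^0-b_j^2-\psi(t_j)-x_{j'}&\text{on }Z_j.\end{cases}$$
These formulas are smooth near the regions. They are strictly below $\min\{u^0,u^1\}$ on the boundaries of the regions relative to the cube. Interpolating with a large negative constant, we extend $v_0$ smoothly so that, for some $c_0>0$,
\begin{equation}\label{eq_outside}
v_0\leq\min\{u^0,u^1\}-c_0\qquad\text{outside the four regions}.
\end{equation}

Consider $v=v_0+g$ with $\|g\|_{C^2}\leq\eta^3$, where $\eta>0$ is small. Adding a constant does not affect optimality, so it is enough to treat $g(1,1,1)=0$. Let $g_1(s,d)=g/z_1$ on $Z_1$, where $d=(d_2,d_3)$. Let $g_j(t_j,b_j)$ be the restriction of $g$ to the face $x_{j'}=0$ of $Z_j$. These functions have $C^2$ norm $O(\eta^3)$. Implicit constants do not depend on $g$ or $\eta$.

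\paragraph{A fixed point.} Write $\|f\|$ for the larger of the supremum norm and the Lipschitz constant of $f$. We use an elementary fact twice. Let $R(y,d)$ be a $C^1$ function on the product of an interval and a cube $[-1,1]^q$, with $\|\nabla R\|=O(\eta)$. Then $-|d|^2+R(y,d)$ is uniformly strictly concave in $d$. Its unique maximizer is interior and satisfies $d(y)=\frac12\nabla_dR(y,d(y))$, so $\|d(\cdot)\|=O(\eta)$. By the envelope theorem, the maximum has derivative $\partial_yR(y,d(y))$.

Let $\mathcal K$ be the set of triples $(\phi,c,\nu)$ with
$$\phi\in C^1([-5,5]),\quad\phi(0)=0,\quad\|\phi'\|\leq\eta^2,\qquad|c|\leq\eta,\qquad\nu\in\Delta([-5,5]).$$
It is convex and compact, with the uniform topology on $\phi$ and the weak topology on $\nu$. Given such a triple, define
\begin{align}
G_j(t)&=c+\max_{|b|\leq1}\Big\{-b^2+g_j(t,b)+\phi\big(f_j(t)+b\big)\Big\},&&|t|\leq6,\label{eq_G}\\
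F(s)&=\max_{d\in[-1,1]^2}\Big\{-|d|^2+g_1(s,d)+\tfrac12\sum_je^{d_j}G_j(s+d_j)\Big\},&&|s|\leq5.\label{eq_F}
\end{align}
Denote the maximizers by $\hat b_j(t)$ and $\hat d(s)$. The fact above gives $\|\hat b_j\|=O(\eta)$ and
$$G_j'(t)=\partial_tg_j\big(t,\hat b_j(t)\big)+\tfrac13\phi'\big(f_j(t)+\hat b_j(t)\big).$$
Hence $\|G_j'\|\leq\eta^2/3+O(\eta^3)$. Also $G_j=c+O(\eta^2)$. The fact therefore applies to~\eqref{eq_F} as well, and gives $\|\hat d\|=O(\eta)$ and
$$F'(s)=\partial_sg_1\big(s,\hat d(s)\big)+\tfrac12\sum_je^{\hat d_j(s)}G_j'\big(s+\hat d_j(s)\big).$$
Thus $\|F'\|\leq\eta^2/3+O(\eta^3)\leq\eta^2$. The first-order condition in~\eqref{eq_F} gives
\begin{equation}\label{eq_d}
\hat d_j=\tfrac14e^{\hat d_j}\,(G_j+G_j')(s+\hat d_j)+O(\eta^3)=\tfrac c4+O(\eta^2).
\end{equation}

Now put
$$\hat t_j(s)=s+\hat d_j(s),\qquad T_j=(f_j+\hat b_j)\circ\hat t_j,\qquad q_j=\tfrac12e^{\hat d_j},\qquad\mathcal L\nu=\sum_j(T_j)_*(q_j\nu),$$
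where the star denotes the image of a measure. For small $\eta$ we have $0<q_j<1$. Since $\|T_j-f_j\|=O(\eta)$, the maps $T_2$ and $T_3$ are injective contractions of $[-5,5]$ into $(0,3.9)$ and $(-3.9,0)$, respectively.

By~\eqref{eq_d}, the total mass of $\mathcal L\nu$ is $M=1+c/4+O(\eta^2)$. Hence $|c+1-M|\leq\frac34\eta+O(\eta^2)\leq\eta$, and
$$(\phi,c,\nu)\ \longmapsto\ \big(F-F(0),\ c+1-M,\ \mathcal L\nu/M\big)$$
maps $\mathcal K$ into itself. It is continuous, because uniform strict concavity makes the maximizers depend continuously on $(\phi,c)$ in the uniform norm. By the Schauder--Tychonoff theorem, it has a fixed point. At this point $M=1$ and $\mathcal L\nu=\nu$. With $V=F(0)-c$, equation~\eqref{eq_G} becomes
\begin{equation}\label{eq_G2}
V+G_j(t)=\max_{|b|\leq1}\Big\{-b^2+g_j(t,b)+F\big(f_j(t)+b\big)\Big\}.
\end{equation}
All of $F$, $G_j$, and $V$ are $O(\eta)$.

\paragraph{The dual certificate.} Let $h_1(x_1)=-F(s)$ for $|s|\leq5$ and $h_j(x_j)=G_j(t_j)$ for $|t_j|\leq6$. Elsewhere, set both $h_i$ and $z_ih_i$ to zero. Define
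$$U^0=u^0+V+\sum_{i=1}^3h_i(x_i),\qquad U^1=u^1-\sum_{i=1}^3z_ih_i(x_i).$$
By~\eqref{eq_odds}, $\int U\,\dd P=p(0)V$ for every feasible $P$.

We claim that $v\leq U^\omega$ in both states. Since $U^\omega-u^\omega=O(\eta)$, the inequality is strict outside the regions, by~\eqref{eq_outside}. It is also strict on each region in the non-designated state. In the designated states we have the following:
\begin{itemize}
\item On $Z_0$, $U^1-v=\sum_i(1-x_i)-g\geq\frac12\sum_i(1-x_i)$.
\item On $Z_1$, by~\eqref{eq_F},
$$\frac{U^1-v}{z_1}=\Big[F(s)+|d|^2-g_1-\tfrac12\sum_je^{d_j}G_j(t_j)\Big]+\psi(s)\geq0.$$
\item On $Z_j$, by~\eqref{eq_G2} and the bound $|g-g_j|\leq x_{j'}/2$,
$$U^0-v\geq\Big[V+G_j(t_j)+b_j^2-g_j-F(s)\Big]+\psi(t_j)+\tfrac12x_{j'}\geq0.$$
\end{itemize}
In state~$1$, equality holds exactly at $(1,1,1)$ and on the curve
$$\Gamma_1=\{|s|\leq4,\ t_2=\hat t_2(s),\ t_3=\hat t_3(s)\}.$$
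In state~$0$, it holds exactly on the two curves
$$\Gamma_j=\{|t_j|\leq4,\ s=(f_j+\hat b_j)(t_j),\ x_{j'}=0\}.$$

\paragraph{An optimal distribution.} Since $\nu=\mathcal L\nu$, the measure $\nu$ is carried by $[-3.9,3.9]$, where $|\hat t_j|\leq4$. In state~$1$, put the measure $p(0)\nu(\dd s)/z_1$ on $\Gamma_1$. Its mass is less than $p(1)$ by the choice of $\kappa$, and we put the remaining mass at $(1,1,1)$. In state~$0$, put on $\Gamma_j$ the measure whose $t_j$-marginal is $p(0)(\hat t_j)_*(q_j\nu)$. The total mass in state~$0$ is $p(0)M=p(0)$.

Condition~\eqref{eq_odds} holds for receiver $j$ because $z_j/z_1=q_j$ on $\Gamma_1$. It holds for receiver~$1$ because $\mathcal L\nu=\nu$. So this distribution is feasible, and it attains the upper bound $p(0)V$.

\paragraph{All optimal distributions.} Any optimal $P$ must satisfy $v=U^\omega$ almost surely, so it is carried by the equality sets above. Let $\tilde\nu$ be the distribution of $s$ conditional on state~$0$. By~\eqref{eq_odds} for receiver~$1$, the state-$1$ measure on $\Gamma_1$ is $p(0)\tilde\nu(\dd s)/z_1$. By~\eqref{eq_odds} for receiver $j$, the state-$0$ measure on $\Gamma_j$ has $t_j$-marginal $p(0)(\hat t_j)_*(q_j\tilde\nu)$. Taking the $s$-marginal in state~$0$, we find $\tilde\nu=\mathcal L\tilde\nu$.

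The maps $T_2$ and $T_3$ are injective and have disjoint images. Hence every atom of $\tilde\nu$ has the form $T_j(s)$, with
$$\tilde\nu\big(\{T_j(s)\}\big)=q_j(s)\,\tilde\nu(\{s\})<\tilde\nu(\{s\}).$$
Thus $\tilde\nu$ has no heaviest atom, and so it has no atoms at all. Since $q_j>0$, its support $S$ satisfies $S=T_2(S)\cup T_3(S)$. As $T_2$ and $T_3$ are contractions, the map $(j_1,j_2,\ldots)\mapsto\lim_{N}T_{j_1}\circ\cdots\circ T_{j_N}(0)$ is a homeomorphism from $\{2,3\}^{\mathbb N}$ onto $S$. This proves Theorem~\ref{th_cantor}.\qed

\paragraph{A non-atomic exposed point.} For $v=v_0$, the certificate works with $F=G_j=V=0$ and any $\kappa>0$. Then $T_j=f_j$ and $q_j=1/2$. The equation $\nu=\mathcal L\nu$ has a unique solution among probability measures, the standard Cantor measure on $[-3,3]$ (Hutchinson, 1981). Choose $\kappa=\frac{p(0)}{p(1)}\int e^{-s}\,\dd\nu$, so that no mass is left at $(1,1,1)$. The argument above shows that the optimal joint distribution of beliefs is unique and has no atoms.

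\end{document}
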